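# Sharp Kinetics of One-Sided Diffusive Capture: A Lamb Besieged by a Finite or an Infinite Pride

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusing lamb is hunted on a line by independently diffusing lions that all start on one side of it. For $N$ lions its survival probability decays as $t^{-\beta_N}$. We determine $\beta_N$ to within an absolute additive constant, for every $N$ and every lamb-to-lion diffusivity ratio $R$. For lions that fill a half-line we prove

$$\ln S_\infty(t)=-\frac{(\ln t)^2}{16R}-\frac{3|a_1|}{4(32R)^{1/3}}(\ln t)^{4/3}+\frac{\ln t\,\ln\ln t}{4R}+O(\ln t),$$

where $a_1$ is the first zero of the Airy function. The leading coefficient is half the value quoted in the literature. We also express $S_\infty(t)$, up to a factor $t^{o(1)}$, through the exponents $\beta_N$.

## I. INTRODUCTION

A lamb diffuses on a line, with a pride of lions to its left, and dies on first contact with any of them. The lions are independent, but they chase the same moving target, so the survival probability does not factorize. We choose units in which each lion is a standard Brownian motion. The lamb is a Brownian motion of variance $Rt$, started at $x_0>0$.

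Krapivsky and Redner [1] studied this process by placing a deterministic "deadline" between the lamb and the lions and optimizing its position. For $N$ lions started at the origin they predicted $\beta_N\simeq\ln(4NR)/4R$ when $1/N\ll R\ll\ln N$, with crossovers to $N/2$ and to $1/2$ outside this range. For an infinite pride they predicted a log-normal decay.

Rigorous work has mostly concerned $R=1$. Following Bramson and Griffeath [2], Kesten [3] showed that $\beta_N$ has order $\ln N$, and Li and Shao [4] proved $\beta_N\sim\frac14\ln N$. Biroli [5] recently solved the case $N=3$ and gave a heuristic correction $0.928(\ln N)^{1/3}$ for large $N$. Satter, Krol, Lawley and Kim [6] found the limiting moments of the capture time when $R$ has order $\ln N$.

For the infinite pride we know of no rigorous asymptotics. The deadline calculation of [1] gives $\ln S_\infty\simeq-(\ln t)^2/8R$, and this value is quoted as the exact leading behavior in [7]. We shall show that it is off by a factor of two.

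Let $\theta(y)$ be the lowest Dirichlet eigenvalue of $\mathcal L=-\frac12\partial_z^2+\frac z2\partial_z$ on $(-\infty,y)$, with Gaussian weight. Equivalently, it is the smallest positive root of the parabolic cylinder equation $D_{2\theta}(-y)=0$. This is the survival exponent of one lion below the boundary $y\sqrt t$ [1]. For real $M\ge0$, let $E(M)$ be the ground state energy on $L^2(\mathbb R)$ of

$$H_M=-\frac R2\frac{d^2}{dy^2}+\frac{y^2}{8R}-\frac14+M\theta(y).\tag{1}$$

**Theorem 1.** *There is an absolute constant $C$ such that, for all $N\ge1$ and $R>0$,*

$$E(N)\le\beta_N\le E\big((1+4R)N\big)\le E(N)+C.\tag{2}$$

The three regimes of [1] and both crossovers follow in Sec. III. So does the following expansion at fixed $R$, where $a_1=-2.338\ldots$:

$$\beta_N=\frac{\ln N}{4R}+|a_1|\Big(\frac{\ln N}{16R}\Big)^{1/3}-\frac{\ln\ln N}{8R}+O(1).\tag{3}$$

For the infinite pride, let $\mu$ be a locally finite measure on $[0,\infty)$ with $\mu([0,x])\sim cx^\alpha$ as $x\to\infty$, where $c,\alpha>0$. The lions start at points $-x$. The values $x$ either form a Poisson process of intensity $\mu$, over which we average, or form a fixed configuration with counting measure $\mu$. Uniform density is the case $\alpha=1$. We extend $\beta_N$ to real $N$ by linear interpolation, with $\beta_0=0$, and set

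$$N(u)=c\,\Gamma(1+\alpha)\Big(\frac{e^u}{\alpha u}\Big)^{\alpha/2}.\tag{4}$$

**Theorem 2.** *Fix $R>0$ and put $s=\ln t$. As $t\to\infty$,*

$$\ln S_\infty(t)=-\int_1^s\beta_{N(u)}\,du-\frac{\alpha s}{4R}+o(s).\tag{5}$$

*In particular,*

$$\ln S_\infty(t)=-\frac{\alpha s^2}{16R}-\frac{3|a_1|}{4}\Big(\frac{\alpha}{32R}\Big)^{1/3}s^{4/3}+\frac{\alpha+1}{8R}\,s\ln s+O(s).\tag{6}$$

Section II explains these results heuristically and is not used in the proofs. Theorem 1 is proved in Sec. III and Theorem 2 in Sec. IV. Section V discusses what remains open.

## II. HEURISTIC ARGUMENTS FOR THE RETREATING LAMB

Suppose the lamb is held at $y\sqrt t$. Each lion then kills it at rate $\theta(y)$ per unit of $\ln t$. Letting the lamb diffuse in this potential gives Eq. (1). The potential is a steep wall at $y\approx\sqrt{2\ln N}$, and the term $y^2/8R$ presses the lamb against it. A hard wall and a linear potential have an Airy ground state, which accounts for the second term of (3). This mechanism is familiar for Brownian motion above a concave barrier [8], and it underlies the estimate in [5].

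For lions of uniform density, the front lies at $x(t)\approx\sqrt{t\ln t}$. A lamb that follows the front pays the action

$$\frac1{2R}\int^t\dot x^2\,dt'\approx\frac1{8R}\int^t\frac{\ln t'}{t'}\,dt'=\frac{(\ln t)^2}{16R}.$$

A deadline $\sqrt{At'}$ with constant $A$ must clear the front at the final time, so $A\approx\ln t$. It forces the lamb to run needlessly fast at earlier times, and this doubles the action.

A lion at the front typically started within a distance $\sqrt{t/\ln t}$ of the origin. The pride therefore acts like $c\sqrt{t/\ln t}$ lions, as in Eq. (4). The main task in Sec. IV is to make this replacement accurate enough to leave only an $o(1)$ error in the instantaneous exponent.

## III. ASYMPTOTIC ANALYSIS FOR A FINITE PRIDE

Put $u=\ln t$ and divide all positions by $\sqrt t$. A lion started at the origin becomes a stationary Ornstein–Uhlenbeck process $Z_u$, with generator $-\mathcal L$ and standard normal law $\gamma$. The lamb becomes an Ornstein–Uhlenbeck process $Y_u$, reversible with respect to the centered normal law $\gamma_R$ of variance $R$.

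The exponent $\beta_N$ is the lowest Dirichlet eigenvalue of the form

$$\int\Big[\frac R2(\partial_y\Psi)^2+\frac12\sum_{i=1}^N(\partial_{z_i}\Psi)^2\Big]d\gamma_R\,d\gamma^{\otimes N}\tag{7}$$

on the cone $\{z_i<y\text{ for all }i\}$. Indeed, the survival exponent in a cone is half the degree of the positive homogeneous harmonic function that vanishes on its boundary [9]. That function is the ground state of (7).

Multiplication by $(d\gamma_R/dy)^{1/2}$ turns the form $\int(\frac R2\psi'^2+M\theta\psi^2)\,d\gamma_R$ into the operator $H_M$. Thus $E(M)$ is increasing and concave, with $E(0)=0$.

The function $\theta$ is smooth and decreasing, with $\theta(0)=\frac12$. It satisfies

$$\theta(y)\asymp ye^{-y^2/2}\quad(y\ge1),\qquad\theta(-b)\le\frac{b^2}8+C(1+b^{2/3})\quad(b\ge0).\tag{8}$$

The first estimate is Muckenhoupt's criterion [10], which gives $1/\theta(y)\asymp\sup_{x<y}\gamma((-\infty,x))\int_x^ye^{z^2/2}dz$. For the second, write $\mathcal L$ as $-\frac12\partial_z^2+z^2/8-\frac14$ and use a trial bump of width $\min(1,b^{-1/3})$ next to the wall.

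Taking the lamb's Dirichlet ground state on $y>a$ as a trial function gives the deadline bound of [1] in the form

$$E(M)\le\theta(-a/\sqrt R)+M\theta(a).\tag{9}$$

### A. The first two inequalities of Theorem 1

We follow the classical Born–Oppenheimer bracketing of a ground state energy [11]. At fixed $y$, each lion contributes at least $\theta(y)\int\Psi^2$ to (7). Hence $\beta_N\ge E(N)$.

For the upper bound, let $\phi_y(z)$ be the normalized positive ground state of $\mathcal L$ on $(-\infty,y)$. Write $\phi'=\partial_z\phi_y$ and $\dot\phi=\partial_y\phi_y$. Since $\phi_y\propto e^{z^2/4}D_{2\theta}(-z)$, these functions grow at most polynomially as $z\to-\infty$. We claim that

$$\|\dot\phi\|^2\le8\theta(y).\tag{10}$$

First, the spectral gap of $\mathcal L$ on $(-\infty,y)$ is at least $\frac12$. If $\phi_2$ is the second eigenfunction, with eigenvalue $\theta_2$, then $\mathcal L\phi_2'=(\theta_2-\frac12)\phi_2'$. By Rolle's theorem, $\phi_2'$ vanishes at some $y'<y$. Hence $\theta_2-\frac12\ge\theta(y')\ge\theta(y)$.

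Next, differentiating $\phi_y(y)=0$ shows that $g=\dot\phi+\phi'$ vanishes at $z=y$. Differentiating the eigenvalue equation in $y$ and in $z$ gives

$$(\mathcal L-\theta)g=\theta'\phi-\tfrac12\phi'.$$

Let $Q$ be the projection orthogonal to $\phi$. The gap implies $\|Qg\|\le\|Q\phi'\|$, and normalization implies $\dot\phi=Q\dot\phi$. Therefore $\|\dot\phi\|\le2\|\phi'\|$. Since $\|\phi'\|^2=2\theta$, this proves (10).

Now insert $\Psi=\psi(y)\prod_i\phi_y(z_i)$ in (7). All cross terms vanish because $\langle\phi,\dot\phi\rangle=0$, and the energy is

$$\int\Big[\frac R2\psi'^2+N\Big(\theta+\frac R2\|\dot\phi\|^2\Big)\psi^2\Big]d\gamma_R.$$

By (10), $\beta_N\le E((1+4R)N)$.

### B. The last inequality of Theorem 1

All constants in this subsection are absolute. Put $\bar R=\max(1,R)$ and $\Lambda(M)^2=2\ln(e+MR)$. Equations (8) and (9), with $a=2\Lambda$, give

$$E(M)\le C(1+\Lambda^2/R).\tag{11}$$

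We first show that, for a sufficiently large constant $K_0$,

$$\Lambda(M)^2\ge K_0\bar R\quad\Longrightarrow\quad E(2M)-E(M)\le C/R.\tag{12}$$

Let $\chi$ be the normalized ground state of $H_M$, and write $E=E(M)$. By (11), $\int y^2\chi^2\le C\Lambda^2$. On $y\le\Lambda/2+2$, Eq. (8) gives

$$M\theta(y)\ge e^{\Lambda^2/4}/R\ge2(E+\tfrac14).$$

For Lipschitz $f$ supported in this region, the identity $\langle f\chi,(H_M-E)f\chi\rangle=\frac R2\int f'^2\chi^2$ therefore yields

$$\int M\theta f^2\chi^2\le R\int f'^2\chi^2.$$

Apply this with the linear cutoff on $[\Lambda/2+1,\Lambda/2+2]$, and then with the one on $[\Lambda/2,\Lambda/2+1]$. We obtain

$$\int_{y\le\Lambda/2+1}\chi^2\le R^2e^{-\Lambda^2/4},\qquad\int_{y\le\Lambda/2}M\theta\chi^2\le R^3e^{-\Lambda^2/4}\le\frac CR.$$

By (8), a shift $d=C'/\Lambda$ with $C'$ large enough ensures $2\theta(y+d)\le\theta(y)$ for $y\ge\Lambda/2$. Use $\chi(y-d)$ as a trial function for $H_{2M}$. It gives

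$$E(2M)-E(M)\le\frac{2d\int y\chi^2+d^2}{8R}+\int_{y\le\Lambda/2}M\theta\chi^2\le\frac CR,$$

which proves (12).

Let $k=1+4R$. If $\Lambda(N/2)^2\ge K_0\bar R$, then (12) and concavity give $E'(M)\le C/(RM)$ for all $M\ge N$. Hence $E(kN)-E(N)\le C\ln(1+4R)/R\le4C$.

Otherwise $\Lambda(kN)^2\le C\bar R$. For $R\ge1$, Eq. (11) bounds $E(kN)$ itself by a constant. For $R\le1$, concavity and (11) give $E(kN)-E(N)\le4R\,E(N)\le C$. This completes the proof of Theorem 1. ∎

### C. Dependence on the diffusivity ratio

Define $F(\kappa)=\min_y[y^2/8+\kappa\theta(y)]$. The minimum of the potential in (1) bounds $E(N)$ from below, and (8) and (9) bound it from above. Thus, for all $N$ and $R$,

$$-\frac14\le\beta_N-\frac{F(NR)}R\le C\Big[1+\Big(\frac{F(NR)}R\Big)^{1/3}\Big].\tag{13}$$

We have $F(\kappa)\sim\kappa/2$ as $\kappa\to0$, and $F(\kappa)\sim\frac14\ln\kappa$ as $\kappa\to\infty$. Consequently $\beta_N\sim F(NR)/R$ whenever $N\to\infty$ with $R\ll\ln N$. This proves the first two regimes of [1] and joins them by one scaling function.

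At fixed $\kappa=NR$, a trial bump of width $\sqrt R$ at the minimum of the potential gives the sharper statement

$$\beta_N=N\,F(\kappa)/\kappa+O(1).$$

Finally, let $N\to\infty$ with $R/\ln N\to\rho\in(0,\infty]$. Then $\beta_N\to\theta(-\sqrt{2/\rho})$, consistent with the moment thresholds of [6]. For the upper bound, use (2) and (9) with $a=(1+\epsilon)\sqrt{2\ln((1+4R)N)}$. For the lower bound, note that $N\theta(y)$ diverges uniformly on $y/\sqrt R\le\sqrt{2/\rho}-\epsilon$.

### D. Fixed diffusivity ratio

From now on $R$ is fixed, and constants may depend on it. Define $\ell>0$ by $M\theta(\ell)=(1+1/8R)\ell^2$. By (8),

$$\ell^2=2\ln M-\ln\ln M+O(1).$$

Put $w=(2R^2/\ell)^{1/3}$ and $\sigma=\ell w/4R=(\ell^2/32R)^{1/3}$. Let $\chi_M$ be the $L^2$-normalization of $\mathrm{Ai}(a_1+(y-\ell)/w)\,1_{y>\ell}$. Multiplying $M$ by a bounded factor moves $\ell$ by $O(1/\ell)\ll w$, so it changes $\chi_M$ by $o(1)$ in norm.

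**Lemma 1.** *As $M\to\infty$, $E(M)=\ell^2/8R+|a_1|\sigma+O(1)$. For each fixed $\delta>0$, the operator $e^{-\delta(H_M-E(M))}$ differs from the projection on $\chi_M$ by $o(1)$ in Hilbert–Schmidt norm.*

*Proof.* We have $H_M\ge\ell^2/8R-\frac14-\frac R2\partial_y^2+W$, where $W=\ell^2$ for $y<\ell$ and $W=\ell(y-\ell)/4R$ for $y>\ell$. Let $e_1,e_2$ be the two lowest eigenvalues of $-\frac R2\partial_y^2+W$. They satisfy $0<e_j\le|a_j|\sigma$, where $a_j$ is the $j$th zero of Ai. Matching solutions at $y=\ell$ gives

$$\frac{\mathrm{Ai}(-e_j/\sigma)}{\mathrm{Ai}'(-e_j/\sigma)}=\frac1{w\sqrt{2(\ell^2-e_j)/R}}=O(\ell^{-2/3}).$$

The zeros of Ai are simple, so $e_j=|a_j|\sigma+O(1)$.

Conversely, for $y>\ell$ we have $\chi_M^2\le C\ell(y-\ell)^2$ and $M\theta(y)\le C\ell^2e^{-\ell(y-\ell)/2}$. Thus $\int M\theta\chi_M^2=O(1)$, and $\chi_M$ has energy $\ell^2/8R+|a_1|\sigma+O(1)$. This proves the first assertion.

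It also shows that the higher eigenvalues $E_j$, $j\ge2$, of $H_M$ exceed $E_*=E(M)+c_1\sigma$ for some $c_1>0$. Hence the overlap of $\chi_M$ with the ground state tends to one. Comparison with the harmonic oscillator gives $E_j\ge(j-1)/2$, so

$$\sum_{j\ge2}e^{-2\delta E_j}\le e^{-(2\delta-\ell^{-2})E_*}\sum_je^{-E_j/\ell^2}\le C\ell^2e^{-2\delta E_*}=o(e^{-2\delta E(M)}).\qquad∎$$

Lemma 1 and Theorem 1 prove Eq. (3).

Given the lamb's path, the $N$ lions are independent and identically distributed. The Cauchy–Schwarz inequality therefore gives $S_N^2\le S_{N-1}S_{N+1}$, so $\beta_N$ is concave in $N$. Since $\beta_{2M}-\beta_M=O(1)$ by (3), we have, for large $M$ and $M'$,

$$|\beta_{M'}-\beta_M|\le C\,|\ln(M'/M)|.\tag{14}$$

## IV. INFINITE NUMBER OF LIONS

Fix a large integer $m$ and put $\delta=1/m^2$. Constants $C$ and $O(\cdot)$ do not depend on $m$. The notation $o(\cdot)$ and the word "large" refer to limits taken at fixed $m$. We shall prove (5) with error $O(s/m)+o(s)$, which suffices.

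For a continuous path $y$ and an interval $I$ of logarithmic time, define

- $p(y;I)$, the probability that $Z_u\ge y_u$ for some $u\in I$;
- $K(y;I)=\int\mu(dx)\,p(y+xe^{-u/2};I)$, the mean number of lions of the pride that reach $y$ during $I$;
- $G(y;I)$, the probability that none does.

Then $S_\infty(t)=\mathbb E\,G(Y;(-\infty,s])$. For both kinds of pride,

$$G\le e^{-K},\qquad G\ge e^{-(1+\delta)K}\ \text{ if }p\le\delta/2,\qquad G\Big(y;\bigcup_kI_k\Big)\ge\prod_kG(y;I_k).\tag{15}$$

In the Poisson case, $G=e^{-K}$ and $K$ is subadditive in $I$. For a fixed configuration, $G$ is a product over lions. The last inequality then follows from Pitt's theorem [12] that decreasing events of a Gaussian process with nonnegative covariances are positively correlated.

Two further bounds will be used:

$$p(y;I)\le e^{-L^2/6}\quad\text{if }y\ge L>0\text{ on }I\text{ and }|I|\le1,\tag{16}$$

$$1-p(y;I)\le\exp\Big(-\int_I\theta(y_u)\,du\Big).\tag{17}$$

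The first is the reflection principle on the time interval $[0,e]$. For a step function $y$, the second follows by multiplying the $L^2(\gamma)$ norms of the killed semigroups. The general case follows by approximating $y$ from above.

We also use Nelson's hypercontractivity theorem [13]. In any dimension, the Ornstein–Uhlenbeck semigroup at time $v$ is a contraction from $L^a$ to $L^b$ whenever $1<a\le b\le1+e^v(a-1)$.

### A. Decoupling in time

The following argument is in the spirit of Pickands' double-sum method [14]. Divide an interval $I$ into *cells* of length $\delta/m$. A *block* is a run of $m$ consecutive cells. For $j=1,\dots,m$, let $\mathcal B_j$ be the family of blocks in $I$ whose last cell has index $j$ modulo $m$. Each family tiles $I$ apart from its two ends.

**Lemma 2.** *If $L$ is large, $|I|\le L^7$ and $y\ge L$ on $I$, then*

$$\frac1m\sum_{j=1}^m\sum_{B\in\mathcal B_j}p(y;B)\le\Big(1+\frac3m\Big)p(y;I).$$

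*The same inequality holds for $K$.*

*Proof.* Take any collection of runs of at most $m$ cells, separated from each other by at least one cell. Let $A_i$ be the event that $Z$ reaches $y$ during the $i$th run. By (16), $P_i=\mathbb P(A_i)\le q=e^{-L^2/6}$.

Put $\nu=1+e^{-\delta/2m}<2$. The Markov property, Hölder's inequality and Nelson's theorem give, for $i\ne i'$,

$$\mathbb P(A_i\cap A_{i'})\le(P_iP_{i'})^{1/\nu}\le\tfrac12q^{2/\nu-1}(P_i+P_{i'}).$$

There are at most $m^3L^7$ runs. Bonferroni's inequality therefore gives $\sum_iP_i\le(1+o(1))\,p(y;I)$.

Split each block into its last cell and the remainder. For each $j$, the remainders form a separated collection. Over all $j$, each cell occurs at most once as a last cell, and the even and odd cells form two separated collections. The left side is thus at most $(1+2/m+o(1))\,p(y;I)$.

For $K$, apply this to the paths $y+xe^{-u/2}$ and integrate over $x$. ∎

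### B. The equivalent number of lions

**Lemma 3.** *Let $B=[u,u+\delta]$ and $\lambda=\sqrt{\alpha u}$. As $u\to\infty$, uniformly in the path $y$,*

$$K(y;B)\ge(1-C\delta)N(u)\,p(y;B)-o(1).$$

*If $y\ge(1-2\delta)\lambda$ on $B$, then also $K(y;B)\le(1+C\delta)N(u)\,p(y;B)+o(1)$.*

*Proof.* At logarithmic time $u$, a lion started at $-x$ is normal with unit variance and mean $-a$, where $a=xe^{-u/2}$. Let $A$ be the event that $Z$ reaches $y$ during $B$. By the Markov property,

$$K(y;B)=\mathbb E[r(Z_u);A],\qquad r(z)=\int\mu(dx)\,e^{-az-a^2/2}.$$

The function $r$ is nonincreasing. Integration by parts and dominated convergence give $r(b\lambda)\sim b^{-\alpha}N(u)$ for each fixed $b>0$. Likewise $\int\mu(dx)e^{-a\lambda}\sim N(u)$. Note also that $N(u)e^{-\lambda^2/2}\to0$.

The lower bound now follows from

$$K(y;B)\ge r((1+\delta)\lambda)\,\big[p(y;B)-\mathbb P(Z_u>(1+\delta)\lambda)\big].$$

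For the upper bound, put $h=(1-2\delta)\lambda$ and $h_-=(1-10\delta)\lambda$. The event $Z_u\ge h_-$ contributes at most $r(h_-)\,p(y;B)$.

A lion with $Z_u=z<h_-$ must advance at least $(h-z)\sqrt t$ within a time $2\delta t$, where $t=e^u$. Since $h-z\ge8\delta\lambda$, the probability of this is at most

$$e^{-(h-z)^2/4\delta}\le e^{-8\delta\lambda^2-\lambda(h-z)}.$$

Moreover $\mathbb E[r(Z_u)e^{\lambda Z_u}]=e^{\lambda^2/2}\int\mu(dx)e^{-a\lambda}$. These lions therefore contribute at most $2N(u)e^{-\lambda^2/2-6\delta\lambda^2}=o(1)$. ∎

### C. The transfer operator of one block

Put $L_M=(1-\delta)\sqrt{2\ln M}$ and abbreviate $p(Y)=p(Y;[0,\delta])$. On $L^2(\gamma_R)$ define

$$T_Mf(y)=\mathbb E_y\big[e^{-Mp(Y)}\,1\{Y\ge L_M\text{ on }[0,\delta]\}\,f(Y_\delta)\big],$$

$$T_M^+f(y)=\mathbb E_y\big[e^{-Mp(Y\vee L_M)}f(Y_\delta)\big].$$

Both operators have nonnegative kernels and are self-adjoint by time reversal. Let $\psi_M=\chi_M\,(d\gamma_R/dy)^{-1/2}$.

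**Lemma 4.** *For large $M$:*

*(a) $\ln\|T_M\|$ and $\ln\|T_M^+\|$ both equal $-\delta\beta_M+O(\delta/m)$.*

*(b) $T_M$ has a nonnegative top eigenfunction that makes an angle $O(1/m)$ with $\psi_M$. All its other eigenvalues have modulus at most $\|T_M\|/4$.*

*Proof.* (a) If $Y$ falls below $L_M$, then $Mp(Y\vee L_M)\ge M\,\mathbb P(Z_0\ge L_M)\ge M^\delta$. Thus $\|T_M^+-T_M\|\le\exp(-M^\delta)$. This is negligible compared with $e^{-\delta\beta_M}$, so it suffices to bound $\|T_M\|$ above and $\|T_M^+\|$ below.

Let $n=\lfloor(1-\delta)M\rfloor$. When $Y\ge L_M$, Eq. (16) gives $e^{-Mp}\le(1-p)^n$. The operator with weight $(1-p)^n$ is the killed semigroup of the lamb and $n$ lions, compressed to functions of the lamb alone. Hence $\|T_M\|\le e^{-\delta\beta_n}$, and (14) gives the upper bound.

For the lower bound, take $n'=\lceil(1+3/m)M\rceil$ and $\tau=\lceil\ln M\rceil^2$. Let $\Sigma$ be the probability that a stationary lamb survives $n'$ stationary lions throughout $[0,\tau]$. Apply Lemma 2 to $Y\vee L_M$, and then Hölder's inequality over $j$:

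$$\Sigma\le\prod_{j=1}^m\Big(\mathbb E\exp\Big[-M\sum_{B\in\mathcal B_j}p(Y\vee L_M;B)\Big]\Big)^{1/m}\le\|T_M^+\|^{\tau/\delta-1}.$$

Let $\Psi\ge0$ be the normalized ground state of (7) for $n'$ lions, and write $\beta=\beta_{n'}$. The killed semigroup is dominated by the free one, so Nelson's theorem at time $\ln2$ gives $\|\Psi\|_3\le2^\beta$. Hölder's inequality then gives $\|\Psi\|_1\ge\|\Psi\|_3^{-3}\ge8^{-\beta}$. By the spectral theorem,

$$\Sigma\ge e^{-\beta\tau}\|\Psi\|_1^2\ge e^{-\beta(\tau+5)}.$$

Since $\beta=O(\ln M)$, the two bounds on $\Sigma$ imply $\ln\|T_M^+\|\ge-\delta\beta_{n'}-o(1)$. Equation (14) completes (a).

(b) By (17) and the Feynman–Kac formula, the kernel of $T_M$ is dominated by that of $e^{-\delta H_n}$, transported to $L^2(\gamma_R)$. In particular, $T_M$ is Hilbert–Schmidt and has a normalized top eigenfunction $v\ge0$.

Let $\xi_1,\xi_2,\dots$ be the eigenvalues of $e^{\delta E(n)}T_M$, with $\xi_1$ the top one. Part (a), Eq. (14) and Theorem 1 give $\xi_1\ge1-C\delta$. Domination and Lemma 1 give

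$$\xi_1\le\langle v,\psi_n\rangle^2+o(1),\qquad\sum_j\xi_j^2\le1+o(1).$$

Hence $\langle v,\psi_n\rangle^2\ge1-C\delta$ and $\sum_{j\ge2}\xi_j^2\le C\delta$. Since $\|\psi_n-\psi_M\|\to0$ and $\delta=1/m^2$, this proves (b). ∎

### D. Upper bound on the survival probability

Let $I=[s_0,s]$ consist of whole cells, with $s_0=s^{1/3}+O(1)$, and put $L=s^{1/7}$. To each block $B=[u,u+\delta]$ assign $M_B=(1-C_1/m)N(u)$, where $C_1$ is a large constant. Then $L_{M_B}\ge L$ for large $s$. Raising the path can only decrease $K$, so Lemmas 2 and 3 give

$$K(Y;I)\ge K(Y\vee L;I)\ge\frac1m\sum_j\sum_{B\in\mathcal B_j}M_B\,p(Y\vee L_{M_B};B)-o(s).$$

If $Y_s<(1-\delta)\sqrt{\alpha s}$, Lemma 3 applied to the last block gives $K\ge e^{\delta\alpha s/2}$. By (15), such paths contribute at most $\exp(-e^{\delta\alpha s/2})$ to $S_\infty$, which is negligible.

For the remaining paths, use $G\le e^{-K}$, Hölder's inequality over $j$, and the Markov property of $Y$. The expectation belonging to each $j$ is at most the product of three factors:

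- the $L^2(\gamma_R)$ norm of the density of $Y_{s_0}$, which is bounded;
- the product $\prod_{B\in\mathcal B_j}\|T^+_{M_B}\|$;
- the norm of the indicator of $\{y\ge(1-\delta)\sqrt{\alpha s}\}$, which is at most $e^{-(1-\delta)^2\alpha s/4R}$.

Now apply Lemma 4(a) and (14). By (3), the omitted initial range satisfies $\int_1^{s_0}\beta_{N(u)}du=O(s^{2/3})$, and the incomplete end blocks contribute $O(\delta s)$. Therefore

$$\ln S_\infty(t)\le-\int_1^s\beta_{N(u)}\,du-\frac{\alpha s}{4R}+O(s/m)+o(s).\tag{18}$$

### E. Lower bound on the survival probability

Fix a large $u_0$. Put $u_k=u_0+k/m$ and $M_k=(1+C_1/m)N(u_k)$. Each interval $[u_k,u_{k+1}]$ splits into $m$ blocks of length $\delta$. On this interval, $L_{M_k}\ge(1-2\delta)\sqrt{\alpha u}$. If $Y\ge L_{M_k}$ on one of these blocks $B$, then (15), (16) and Lemma 3 give

$$G(Y;B)\ge\exp[-M_k\,p(Y;B)-o(1)].$$

Choose $n$ with $s\le u_n<s+1/m$. The product inequality in (15) yields

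$$S_\infty(t)\ge e^{-o(s)}\big\langle1,\;T_{M_{n-1}}^m\cdots T_{M_0}^mf_0\big\rangle.\tag{19}$$

Here $f_0$ is the density of $Y_{u_0}$, relative to $\gamma_R$, on the event of survival until $u_0$.

This density is positive almost everywhere. Indeed, given a continuous lamb path started at $x_0>0$, each lion avoids it up to a fixed time with positive probability, and $K$ is finite because $\mu$ has polynomial growth.

Let $v_k$ be the normalized top eigenfunction of $T_{M_k}$. By Lemma 4(b) and the remark before Lemma 1, there is $\vartheta=C/m$ that bounds the angles from $v_k$ to both $\psi_{M_k}$ and $v_{k+1}$. We may replace $f_0$ in (19) by the smaller function $\min(f_0,\epsilon v_0)$. For a small fixed $\epsilon$, this function is within angle $\vartheta$ of $v_0$.

Suppose that $f$ is within angle $2\vartheta$ of $v_k$. By Lemma 4(b), $T_{M_k}^m$ reduces the tangent of this angle by a factor of at least four. So $T_{M_k}^mf$ is within $\vartheta$ of $v_k$, and hence within $2\vartheta$ of $v_{k+1}$. Also,

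$$\|T_{M_k}^mf\|\ge\|T_{M_k}\|^m\cos(2\vartheta)\,\|f\|.$$

We iterate this $n=O(ms)$ times. The cosines cost $O(n/m^2)=O(s/m)$ in the logarithm. By Lemma 4(a) and (14), the final function $f\ge0$ satisfies

$$\ln\|f\|\ge-\int_1^s\beta_{N(u)}\,du-O(s/m)-o(s).$$

It also lies within angle $2\vartheta$ of $\psi=\psi_{M_{n-1}}$.

It remains to pass from $\|f\|$ to $\langle1,f\rangle$. Let $\ell$ correspond to $M_{n-1}$, so that $\ell^2\sim\alpha s$, and put $J=[\ell,\ell+1]$. The norm of $\psi$ outside $J$ tends to zero, so $\langle f,\psi1_J\rangle\ge\|f\|/2$. On $J$ we have $\psi\le Cw^{-1/2}e^{(\ell+1)^2/4R}$. Thus

$$\langle1,f\rangle\ge\frac{\|f\|}{2\sup_J\psi}\ge\|f\|\,e^{-\alpha s/4R-o(s)}.$$

Together with (19), this gives the lower bound matching (18). Letting $m\to\infty$ proves (5).

Finally, (3) and (4) give

$$\beta_{N(u)}=\frac{\alpha u}{8R}+|a_1|\Big(\frac{\alpha u}{32R}\Big)^{1/3}-\frac{\alpha+1}{8R}\ln u+O(1).$$

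Integrating proves (6) and completes the proof of Theorem 2. ∎

## V. SUMMARY AND DISCUSSION

For any finite pride and any diffusivity ratio, the survival exponent lies within an absolute constant of the ground state energy of the one-body operator (1). The error stays bounded even for a slow lamb, whose exponent has order $N$. The three regimes predicted in [1] are limits of this single result.

For an infinite pride of uniform density $c$, the lions act at time $t$ like a finite pride of $c\sqrt{t/\ln t}$ lions. The log-normal form predicted in [1] is correct, but its coefficient is $1/16R$ rather than $1/8R$. The prediction in [7] for the label of the capturing lion uses the latter value and should be revisited. Theorem 2 also shows that Poisson and equally spaced prides of the same density give the same survival probability up to a factor $t^{o(1)}$.

We have not identified the bounded term in (3). The coefficient of $\ln t$ in $\ln S_\infty$ is therefore determined only through the exponents $\beta_N$, by Eq. (5). Theorem 2 is also restricted to fixed $R$. It does not describe the crossover, as $R\to0$, to the stretched exponential decay of a stationary lamb.
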